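\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Scattering monodromy in the restricted problem]{Scattering monodromy in the restricted three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Euler's spatial two-center problem has a topological invariant called purely scattering monodromy. Martynchuk, Dullin, Efstathiou and Waalkens conjectured that the restricted three-body problem has it too. We define the invariant without integrability or symmetry and prove the conjecture for the spatial circular problem. For every mass ratio and every Jacobi energy $h\ge0$ there is a loop of scattering orbits along which the deflection angle changes by $2\pi$. For every mass ratio at large $h$, and for small mass ratios at every $h>\sqrt2$, the scattering map is moreover the same Dehn twist of a $3$-torus as in Euler's problem.
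\end{abstract}

\maketitle

\section{Introduction}

The circular restricted three-body problem describes a massless particle attracted by two bodies, the \textit{primaries}, which revolve on circles about their center of mass \cite{Sz}. In the rotating frame its Hamiltonian differs from that of Euler's problem of two fixed centers by a single term. This term destroys both the axial symmetry and the separation constant, and leaves only the \textit{Jacobi energy} $h$.

Both problems are scattering systems, and one can ask for topological invariants of the map from incoming to outgoing states. Two such invariants are Knauf's degree \cite{Kn99} and \textit{scattering monodromy} \cite{BC,DW}, the unbounded counterpart of Duistermaat's monodromy \cite{Du}. Martynchuk, Dullin, Efstathiou and Waalkens \cite{MDEW} computed scattering monodromy in the spatial Euler problem. The part of it which they call \textit{purely scattering} is caused by the orbit that bounces between the centers. It is present at all positive energies and can be seen in three ways:
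\begin{itemize}
\item a deflection angle changes by $2\pi$ along a loop of scattering orbits;
\item the scattering map is a Dehn twist of a $3$-torus of asymptotic states;
\item a $3$-torus bundle, obtained by gluing the ends of invariant manifolds, has non-trivial monodromy.
\end{itemize}
The matrix of the twist and of the bundle is
\begin{equation}\label{eq/M}
M=\begin{pmatrix}1&0&1\\0&1&0\\0&0&1\end{pmatrix}.
\end{equation}
Their construction and proof use the first integrals. In \cite[Section 7]{MDEW} they conjecture that the invariant is also present in the restricted three-body problem, without fixing a definition for that case.

In the present paper we prove the conjecture for the spatial circular problem in all three forms. The first form holds for \textit{all masses and all $h\ge0$} (Theorem~\ref{thm/main}). This includes the whole range in which the invariant is known for the gravitational Euler problem, and the proof is not perturbative. The other two forms hold when $h$ stays above $\sqrt2$ and the ratio of the smaller mass to $h$ is small, in particular for all masses at large energy (Theorem~\ref{thm/twist}). They rest on a complete description of the orbits that approach the smaller primary (Theorem~\ref{thm/trapped}), for which the constant $\sqrt2$ is optimal.

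Scattering monodromy was related to Knauf's degree in \cite{MW}, and the survey \cite{MBE} points out that the scattering map allows one to define it for certain non-integrable systems. We know of no earlier result on the conjecture. We take from \cite{EM} the idea of reading monodromy off a circle bundle. There the circle is a symmetry of the system; here it comes from the regularization of collisions. Near-collision dynamics has been studied by Knauf \cite{Kn02} for fixed centers at high energy, and by Bolotin and MacKay \cite{BM00,BM06} for the restricted problem with a small mass; see also \cite{CKM,GLS}. Our proof of Theorem~\ref{thm/trapped} follows their idea of shadowing chains of collision arcs.

The paper is organized as follows. Section~\ref{sec/prelim} introduces the problem and its regularization. In Section~\ref{sec/scattering} we define the scattering map and the deflection angle and compare them with \cite{MDEW}. The results are in Section~\ref{sec/results}, and the remaining questions in Section~\ref{sec/discussion}. The estimates are proved in the Appendix.

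\section{Preliminaries}\label{sec/prelim}

Let the masses satisfy $\mu_1\ge\mu_2>0$ and $\mu_1+\mu_2=1$. The primaries are at $o_1=(-\mu_2,0,0)$ and $o_2=(\mu_1,0,0)$. For $q=(x,y,z)$ put $r=|q|$ and $r_i=|q-o_i|$. The Hamiltonian is
\begin{equation}\label{eq/H}
H=E-\omega L,\qquad E=\frac{|p|^2}{2}-\frac{\mu_1}{r_1}-\frac{\mu_2}{r_2},\qquad L=xp_y-yp_x .
\end{equation}
The restricted problem is the case $\omega=1$, which we assume unless stated otherwise. The Euler problem is the case $\omega=0$. The momentum $p$ is the velocity relative to an inertial frame. The value of $H$ is denoted by $h$, so the Jacobi constant is $-2h$. In terms of the velocity in the rotating frame,
$$H=\tfrac12|\dot q|^2-U,\qquad U=\tfrac12\omega^2(x^2+y^2)+\frac{\mu_1}{r_1}+\frac{\mu_2}{r_2}.$$
The equations are invariant under the reversal $(x,y,z,t)\mapsto(x,-y,z,-t)$. We call a state \textit{symmetric} if it is fixed by this reversal. Outside collisions this means $y=\dot x=\dot z=0$.

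\subsection{Regularization}\label{sec/reg}

We regularize both collisions at once, by a version of the transformation of Stiefel and Waldvogel \cite{SW}; see also \cite{TZ}. Let $\mathcal M=\mathbb H^2\times S^2$ be the Riemannian product of the hyperbolic plane and the unit sphere. We write its points as $u=(\xi,X;\eta,Y)$, where $X,Y\in\mathbb C$, $\xi=\sqrt{1+|X|^2}$ and $\eta^2+|Y|^2=1$. Define $\pi\colon\mathcal M\to\mathbb R^3$ by
$$x=\tfrac12(\mu_1-\mu_2+\xi\eta),\qquad y+iz=\tfrac12XY .$$
Then $r_1=(\xi+\eta)/2$ and $r_2=(\xi-\eta)/2$. The set $\{X=0\}$ is the preimage of the segment $[o_1,o_2]$.

The fibers of $\pi$ are the orbits of the circle action $(X,Y)\mapsto(e^{i\theta}X,e^{-i\theta}Y)$, whose two fixed points lie over the primaries. A vector $u'$ is \textit{horizontal} if it is orthogonal to these orbits, that is, if $\operatorname{Im}(\bar XX')=\operatorname{Im}(\bar YY')$. For such vectors $|d\pi(u')|^2=r_1r_2|u'|^2$. The Lagrangian
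\begin{equation}\label{eq/lag}
\tfrac12|u'|^2+\omega(xy'-yx')+r_1r_2(h+U)
\end{equation}
is smooth on $T\mathcal M$ and invariant under the circle; primes denote derivatives in a new time $\tau$. The set
$$\widetilde P=\{(u,u')\mid u' \text{ is horizontal},\ \tfrac12|u'|^2=r_1r_2(h+U)\}$$
is invariant under its flow. By reduction at zero momentum, the solutions in $\widetilde P$ project to the solutions of \eqref{eq/H} with energy $h$, where $dt=r_1r_2\,d\tau$.

Over $o_i$ we have $|u'|^2=2\mu_i$, so the circle acts freely on $\widetilde P$. The quotient $P=\widetilde P/S^1$ is the \textit{regularized energy level}. It is a $5$-manifold away from the equilibria. We denote its flow by $g^t$, after a time change that makes it complete.

Near $o_2$ the map $\pi$ is to leading order the Hopf map:
\begin{equation}\label{eq/hopf}
q-o_2=\tfrac14\bigl(|X|^2-|Y|^2,\ 2XY\bigr)+O\bigl(|X|^4+|Y|^4\bigr)\in\mathbb R\times\mathbb C.
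\end{equation}
The collision states at $o_2$ form a sphere $Z\subset P$, parametrized by the direction $n\in S^2$ of ejection. Over $Z$ the circle bundle $\widetilde P\to P$ is the Hopf bundle. Finally, horizontality gives
\begin{equation}\label{eq/argX}
l:=\operatorname{Im}(\bar XX')=y\dot z-z\dot y,\qquad \frac{d}{dt}\arg X=\frac{y\dot z-z\dot y}{(\xi^2-1)\,r_1r_2}.
\end{equation}

\section{Scattering without integrability}\label{sec/scattering}

\subsection{Asymptotic states and the scattering map}

Let $s^\pm\subset P$ be the set of states that escape \textit{hyperbolically} as $t\to\pm\infty$, meaning that the velocity in the inertial frame has a non-zero limit. The \textit{scattering states} are the points of $s=s^+\cap s^-$.

For $r>1$ we have $\ddot r\ge-(r-1)^{-2}$. Hence a state is in $s^+$ if and only if its orbit eventually satisfies
\begin{equation}\label{eq/crit}
r>1,\qquad \dot r>0,\qquad \dot r^2>2/(r-1).
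\end{equation}
Once these inequalities hold they hold forever, and $\dot r$ is bounded away from zero. So $s^\pm$ are open, also with respect to the parameters, and escape is locally uniform. The states that satisfy \eqref{eq/crit} on a sphere $r=\mathrm{const}$ form a cross-section which no orbit meets twice. The spaces of \textit{asymptotic states} $AS^\pm=s^\pm/g^t$ are therefore Hausdorff $4$-manifolds. Our statements do not depend on a choice of coordinates, such as directions and impact parameters, on these manifolds.

The space $B=s/g^t$ of scattering orbits is an open subset of both $AS^-$ and $AS^+$. The \textit{scattering map} $S$ sends a scattering orbit, viewed in $AS^-$, to the same orbit viewed in $AS^+$.

\subsection{The deflection angle}

Along a hyperbolic escape $|\dot q|=O(r)$, so the derivative of $\arg X$ in \eqref{eq/argX} is $O(t^{-2})$, locally uniformly in the orbit. The limits
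$$\varphi^\pm=\lim_{t\to\pm\infty}\arg X\in\mathbb R/2\pi\mathbb Z$$
thus exist and are continuous on the preimage of $s^\pm$ in $\widetilde P$. The circle action shifts both by the same amount.

\begin{definition}\label{def/m}
The \textit{deflection angle} is the continuous map
$$\Theta=\varphi^+-\varphi^-\colon B\to\mathbb R/2\pi\mathbb Z .$$
The \textit{purely scattering monodromy} of a loop $\gamma$ in $B$ is the winding number $m(\gamma)\in\mathbb Z$ of $\Theta$ along $\gamma$.
\end{definition}

If $m(\gamma)\ne0$, then $\gamma$ has infinite order in $H_1(B)$. Nothing of this kind can occur in the Kepler problem at a positive energy, where $B\cong T^*S^2$ is simply connected.

\subsection{The Euler problem}

For $\omega=0$ the Lagrangian \eqref{eq/lag} separates. The point $(\xi,X)$ moves in $\mathbb H^2$, with angular momentum $l$, in the central potential $-h\xi^2/4-\xi/2$. For $h>0$ the only critical point of this potential is a non-degenerate maximum at $X=0$, which corresponds to the bouncing orbit. Thus $\Theta$ is the angle swept in a planar scattering problem of the type considered in \cite{BC,DW}.

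In the separated variables $\Theta=-\partial_l\int p_\xi\,d\xi$. Up to a constant factor and the contribution of a reference Kepler problem, this is the derivative of the $\xi$-action from which the monodromy is computed in \cite[Section 6]{MDEW}. The reference contributes nothing along the curve $\gamma_3$ that encircles the critical value of the bouncing orbit. So, up to sign, $m(\gamma_3)$ is the off-diagonal entry of \eqref{eq/M}, and Definition~\ref{def/m} extends the invariant of \cite{MDEW}.

\section{Scattering in the restricted problem}\label{sec/results}

\subsection{Scattering monodromy}

Our first result has no smallness assumption.

\begin{theorem}\label{thm/main}
For all masses $\mu_1\ge\mu_2>0$ and every Jacobi energy $h\ge0$, the spatial circular restricted three-body problem has a loop $\gamma$ of scattering orbits with $m(\gamma)=1$.
\end{theorem}

The loop is explicit. Put $r_*=\sqrt{3+3\mu_1^2}$ and consider the following arcs of symmetric states:
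\begin{itemize}
\item[(a$_\pm$)] the states with $x=\mu_1$, $\pm z>0$, $r\le r_*$ and $\dot y>0$;
\item[(b)] the collision states at $o_2$ with $n_x\ge0$ and $n_y=0$;
\item[(c)] the states with $x\ge\mu_1$, $r=r_*$ and $\dot y>0$.
\end{itemize}
A nearly collisional orbit leaves in the direction opposite to its pericenter. So, as $z\to0$, the arc (a$_\pm$) tends to the collision state with $n=(0,0,\mp1)$. The four arcs therefore form a closed loop in $P$. The next two lemmas, proved in Appendix~\ref{app/escape}, show that its orbits escape.

\begin{lemma}\label{lem/quarter}
Let $h\ge0$. An orbit that starts on \textup{(a$_\pm$)} or \textup{(b)} satisfies $x\ge\mu_1$, $r_2>0$ and $L\ge\mu_1^2$ for $0<t\le\pi/2$. Moreover, $r(\pi/2)\ge r_*$.
\end{lemma}

\begin{lemma}\label{lem/escape}
A state with $r=r_*$, $\dot r\ge0$ and $E\ge\mu_1^2$ lies in $s^+$, and $r$ increases along its forward orbit.
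\end{lemma}

The monodromy is computed by a third lemma.

\begin{lemma}\label{lem/count}
Let $\gamma$ be a loop of symmetric scattering states with $(X,X')\ne0$, whose orbits avoid $[o_1,o_2]$ for $t\ne0$. Suppose that $\gamma$ consists of four consecutive closed arcs such that $X=0$ on the first, $l>0$ in the interior of the second, $X'=0$ on the third, and $l<0$ in the interior of the fourth. The first and third arcs may be points. Then $m(\gamma)=\pm1$.
\end{lemma}

\begin{proof}
Fix a small $\tau>0$. The changes of $\arg X$ from $\tau$ to the future end of the orbit, and from the past end to $-\tau$, are continuous real-valued functions on $\gamma$. So $m(\gamma)$ is the winding number of $X(\tau)\overline{X(-\tau)}$.

At a symmetric state $\xi'=0$, that is, $\operatorname{Re}(\bar XX')=0$. Hence $|X\pm\tau X'|\ge c\tau$ on $\gamma$ for some $c>0$, while $X(\pm\tau)=X\pm\tau X'+O(\tau^2)$. It follows that $m(\gamma)$ is the winding number of
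$$(X+\tau X')\overline{(X-\tau X')}=|X|^2-\tau^2|X'|^2+2i\tau l .$$
On the four arcs this number lies, in turn, on the negative real axis, in the upper half-plane, on the positive real axis and in the lower half-plane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm/main}]
On (c) we have $\dot r=0$ and $E=h+x(x+\dot y)\ge\mu_1^2$, so Lemma~\ref{lem/escape} applies. By Lemma~\ref{lem/quarter}, an orbit starting on (a$_\pm$) or (b) first reaches $r=r_*$ at a time $t\le\pi/2$. At that time $\dot r\ge0$ and $E=h+L\ge\mu_1^2$, so Lemma~\ref{lem/escape} applies again. All these orbits lie in $s^+$ and avoid $[o_1,o_2]$ for $t>0$. By reversibility they lie in $s^-$ and avoid the segment for $t<0$.

On (b) we have $X=0$. By \eqref{eq/hopf}, the condition $n_x\ge0$ means $|X'|\ge|Y'|$, so $X'\ne0$. On the rest of the loop $X\ne0$ and $l=-z\dot y$. There $l$ vanishes only at $q=(r_*,0,0)$, where $X'=0$. Lemma~\ref{lem/count} gives $m(\gamma)=\pm1$, and the orientation of $\gamma$ is at our disposal.
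\end{proof}

At negative energies the answer depends on $h$ and on the masses.

\begin{proposition}\label{prop/neg}
For every $h>-\sqrt2$ and all sufficiently small $\mu_2>0$ there is a loop with $m(\gamma)=1$. If $[o_1,o_2]$ does not meet the unbounded part of the Hill region $\{h+U\ge0\}$, then $m(\gamma)=0$ for every loop.
\end{proposition}

\begin{proof}
For $\mu_2=0$ the symmetric state at $(1,0,0)$ with $\dot y>0$ has inertial speed $1+\sqrt{2h+3}>\sqrt2$. It is the pericenter of a Kepler hyperbola. Take the symmetric states with $\dot y>0$ on a small circle around $(1,0,0)$ in the plane $y=0$. Their orbits are hyperbolic and avoid this point. For some $t_1>0$ they satisfy $\dot y>0$ for $|t|\le t_1$ and $r>1$ for $|t|\ge t_1$. These properties persist for small $\mu_2$. Lemma~\ref{lem/count} then applies, the first and third arcs being the two points with $z=0$.

Under the second assumption $X\ne0$ on all scattering orbits. Integration of \eqref{eq/argX} then lifts $\Theta$ to a continuous real-valued function on $B$.
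\end{proof}

The second assumption holds below the second critical value of $H$, which tends to $-3/2$ as $\mu_2\to0$; see \cite{Sz}.

\subsection{Trapped orbits}

To describe the scattering map itself we need to know which orbits fail to escape.

\begin{theorem}\label{thm/trapped}
For every $h_1>\sqrt2$ there are $\varepsilon,\rho>0$ such that the following holds whenever $h\ge h_1$ and $\mu_2\le\varepsilon h$. There is a hyperbolic periodic orbit $\Gamma$ that meets the ball $\{r_2<\rho\}$. Every other orbit that meets this ball lies in each of the sets
$$s^+\cup W^s(\Gamma),\qquad s^-\cup W^u(\Gamma),\qquad s^+\cup s^- .$$
\end{theorem}

\begin{proof}
See Appendix~\ref{app/trapped}.
\end{proof}

\begin{remark}\label{rem/sharp}
Since $\mu_2\le1/2$, the theorem covers all masses once $h\ge\max\{h_1,1/(2\varepsilon)\}$. It is false for every $h_1<\sqrt2$. Indeed, let $-3/2<h<\sqrt2$. Bolotin and MacKay \cite{BM00} showed that for small $\mu_2$ the planar problem has a subshift of orbits of energy $h$ that shadow chains of collision arcs. In particular, it has infinitely many periodic orbits whose distance from $o_2$ tends to zero with $\mu_2$.
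\end{remark}

\subsection{Scattering map}

In the setting of Theorem~\ref{thm/trapped}, the orbits asymptotic to $\Gamma$ form the sets
$$K^-=(W^s(\Gamma)\setminus\Gamma)/g^t\subset AS^-,\qquad K^+=(W^u(\Gamma)\setminus\Gamma)/g^t\subset AS^+ .$$
Let $T^2=(\mathbb R/2\pi\mathbb Z)^2$.

\begin{theorem}\label{thm/twist}
Under the assumptions of Theorem~\ref{thm/trapped}, the sets $K^\pm$ are $2$-tori. There are a disk $D=\{w\in\mathbb C\mid|w|\le\delta\}$ and topological embeddings $j^\pm\colon T^2\times D\to AS^\pm$ with $j^\pm(T^2\times\{0\})=K^\pm$, such that
\begin{equation}\label{eq/twist}
S\bigl(j^-(\theta,\phi,w)\bigr)=j^+(\theta-\log|w|,\ \phi+\arg w,\ w),\qquad w\ne0 .
\end{equation}
In particular, on the $3$-torus $|w|=\delta$ the scattering map is a Dehn twist with the matrix \eqref{eq/M}. The meridian $\gamma=j^-(0,0,\partial D)$ has $m(\gamma)=\pm1$.
\end{theorem}

\begin{proof}
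{\bf Step 1}, orientability. By Theorem~\ref{thm/trapped}, a compact fundamental domain of $W^u(\Gamma)\setminus\Gamma$ lies in the open set $s^+$. An orbit that starts close to $\Gamma$, but not on $W^s_{loc}$, passes close to this domain. So for a small tubular neighborhood $N$ of $\Gamma$ we have $N\cap s^+=N\setminus W^s_{loc}$. Likewise $N\cap s^-=N\setminus W^u_{loc}$.

The equation $\varphi^+=0$ defines a section of $\widetilde P\to P$ over $s^+$, and hence a relative Euler class $\chi\in H^2(P,s^+;\mathbb Z)$. Over the collision sphere $Z$ the bundle is the Hopf bundle, so $\chi(Z)=\pm1$. By Theorem~\ref{thm/trapped} the compact set $Z\setminus s^+$ lies in $W^s(\Gamma)$. Each of its points reaches the interior of $N$. Nearby points of $Z\setminus s^+$ then lie on $W^s_{loc}$ too, so $g^t(Z\setminus s^+)$ lies in the interior of $N$ for large $t$. By excision, the homomorphism
$$\chi\colon H_2(N,N\setminus W^s_{loc};\mathbb Z)\to\mathbb Z$$
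is onto. The group on the left is generated by an unstable disk. It is $\mathbb Z$ if the unstable bundle of $\Gamma$ is orientable, and $\mathbb Z_2$ otherwise. So this bundle is orientable, and $\chi=\pm1$ on the disk. The return map is symplectic, so the stable bundle is orientable as well.

{\bf Step 2}, the twist. Near a hyperbolic periodic orbit, a flow is determined up to topological equivalence by the dimensions and the orientability of the stable and unstable bundles \cite{Ir}. We may therefore take
$$N=\{(\theta,a,b)\in\mathbb R/2\pi\mathbb Z\times\mathbb C^2\mid|a|,|b|\le1\},\qquad\dot\theta=1,\quad\dot a=a,\quad\dot b=-b .$$
The function $w=a\bar b$ is constant along orbits in $N$. Let $j^-(\theta,\phi,w)$ be the orbit of the entry point $(\theta,we^{i\phi},e^{i\phi})$. Let $j^+(\theta,\phi,w)$ be the orbit of the exit point $(\theta,e^{i\phi},\bar we^{i\phi})$. The transit takes the time $-\log|w|$, and \eqref{eq/twist} follows.

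Suppose that $j^+$ is not injective for any $\delta$. Then there are orbit segments joining two exit points with $w\to0$. Their durations are bounded away from zero because the exit set is a cross-section. They are bounded above because escape is locally uniform. In the limit we get a segment joining two points of $\{|a|=1,\,b=0\}$. This is impossible, since the backward orbit of such a point stays in $N\cap\{|a|<1\}$. So $j^+$ is an embedding for small $\delta$, and the same argument applies to $j^-$.

{\bf Step 3}, the deflection angle. The disk $\{(0,a,1)\mid|a|\le\delta\}$ lies in $s^-$ and generates $H_2(N,N\setminus W^s_{loc})$. Over it the equation $\varphi^-=0$ defines a section of $\widetilde P$. Along its boundary $\gamma$, this section differs from the section $\varphi^+=0$ by the angle $\Theta$. So, up to sign, $m(\gamma)$ is the value of $\chi$ on the disk, which is $\pm1$.
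\end{proof}

\begin{remark}
In \cite{MDEW} outgoing and incoming states are identified by a reference system. Here this role is played by $j^-\circ(j^+)^{-1}$, and the choice does not matter. By \eqref{eq/twist}, $S$ sends the meridian of $K^-$ to the meridian of $K^+$ plus a primitive cycle of $K^+$. Any homeomorphism of neighborhoods that takes $K^+$ to $K^-$ preserves meridians up to sign. So it can neither remove the twist nor change its index.
\end{remark}

\begin{remark}
The function $w$ replaces the two first integrals that were lost. The orbits with a given $w\ne0$ form an invariant manifold $T^2\times\mathbb R$. Gluing its ends by $j^-\circ(j^+)^{-1}$ gives the mapping torus of the translation of $T^2$ by $(-\log|w|,\arg w)$, which is a $3$-torus. As $w$ runs around $\partial D$, the cycle along the flow gains one copy of the $\phi$-circle. The resulting $3$-torus bundle therefore has the monodromy \eqref{eq/M}, with suitable orientations.
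\end{remark}

\section{Discussion}\label{sec/discussion}

Purely scattering monodromy needs neither integrability nor axial symmetry. The circle that carries it comes from the regularization. In the restricted problem the invariant is non-trivial for all masses and all $h\ge0$, although the trapped set can be chaotic at these energies.

Two questions about the range remain open. First, we have not found the exact negative energy at which the invariant disappears. For $\mu_2\to0$, Proposition~\ref{prop/neg} leaves only the interval $-3/2\le h\le-\sqrt2$ undecided. Second, the constant $\varepsilon$ in Theorem~\ref{thm/trapped} comes from a compactness argument. We do not know the least energy above which the Dehn twist is present for a given mass ratio. Remark~\ref{rem/sharp} shows that our description of the trapped orbits fails below $\sqrt2$, but does not exclude other invariant $3$-tori there.

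\appendix

\section{Proofs of Lemmas~\ref{lem/quarter} and \ref{lem/escape}}\label{app/escape}

Here vectors and their derivatives refer to the inertial frame that coincides with the rotating one at $t=0$. The letters $x,y$ still denote rotating coordinates. Put $e(t)=(\cos t,\sin t,0)$, so that $o_1=-\mu_2e$ and $o_2=\mu_1e$. We shall use
\begin{equation}\label{eq/torque}
\dot E=\dot L=\mu_1\mu_2\,y\,(r_1^{-3}-r_2^{-3}).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem/quarter}]
The vector $d=q-o_2$ satisfies
$$\ddot d+\Omega d=k\,e,\qquad\Omega=\frac{\mu_1}{r_1^3}+\frac{\mu_2}{r_2^3},\qquad k=\mu_1\Bigl(1-\frac1{r_1^3}\Bigr).$$
Also $d\cdot e=x-\mu_1$ and $r_1^2=1+2\,d\cdot e+r_2^2$. For $b>0$ put
$$W(b)=\frac{\mu_1}{\sqrt{1+b^2}}+\frac{\mu_2}{b},\qquad\Omega_0(b)=-\frac{W'(b)}{b}=\frac{\mu_1}{(1+b^2)^{3/2}}+\frac{\mu_2}{b^3}.$$
If $d\cdot e\ge0$, then $k>0$ and $\Omega\le\Omega_0(r_2)$.

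In case (a) the initial data are $d=(0,0,z)$ and $\dot d=(0,v,0)$ with $v>0$. In case (b) we approximate the collision state by states of energy $h$ with $d=\delta n$ and $\dot d=vn$, where $\delta\to0$. The bounds below are non-strict and uniform in $\delta$, so they pass to the limit. In both cases $d\cdot\dot d=0$ or $d\cdot\dot d>0$ at $t=0$, and the Jacobi integral gives
\begin{equation}\label{eq/init}
\tfrac12|\dot d|^2-W(|d|)\ge h+\tfrac12\mu_1^2,\qquad L\ge\mu_1^2+\mu_1\dot d_y\qquad\text{at }t=0 .
\end{equation}
In case (a) these are equalities. In case (b) the first uses $\delta n_x+1/r_1\ge(1+\delta^2)^{-1/2}$.

Let $d_0$ solve $\ddot d_0+\Omega(t)d_0=0$ with the same initial data as $d$. Let $b=|d_0|$, let $j$ be the constant length of $d_0\times\dot d_0$, and let $\vartheta(t)$ be the angle swept by $d_0$. In case (b), $j=\vartheta=0$. The second component of $d_0$ is $\beta=b\sin\vartheta$. We have
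\begin{equation}\label{eq/green}
d(t)=d_0(t)+\int_0^tG(t,s)\,k(s)\,e(s)\,ds ,
\end{equation}
where $G(t,s)=b(t)b(s)\sin(\vartheta(t)-\vartheta(s))/j$ in case (a), and $G(t,s)=b(t)b(s)\int_s^tb^{-2}$ in case (b).

{\bf Step 1}. We claim that for $0<t\le\pi/2$
\begin{equation}\label{eq/boot}
r_2>0,\qquad b>0,\qquad\vartheta<\pi,\qquad d\cdot e>0 .
\end{equation}
This holds for small $t$: if $d\cdot e=0$ initially, its first derivative is zero and its second is $k+2\dot d_y>0$.

Suppose that \eqref{eq/boot} holds on $(0,T)$, where $T\le\pi/2$. On this interval $G>0$ and $k>0$. The first two components of $d_0$ and of $e$ are non-negative, and the third component of $e$ is zero. So \eqref{eq/green} gives $r_2\ge b$, and hence $0\le\Omega\le\Omega_0(b)$.

Put $\mathcal E=\frac12|\dot d_0|^2-W(b)$ and $I=b^2/2$. Then
\begin{equation}\label{eq/I}
\dot{\mathcal E}=(\Omega_0(b)-\Omega)\dot I,\qquad\ddot I\ge2\mathcal E+2W(b)-b^2\Omega_0(b)>2\mathcal E .
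\end{equation}
Initially $\dot I\ge0$ and $\mathcal E\ge\mu_1^2/2$. So $b$ increases and $\mathcal E$ does not decrease. In particular $r_2(T)\ge b(T)>0$.

In case (a) put $b_0=b(0)$. Since $bW(b)$ is increasing,
$$\dot b^2\ge2\mathcal E(0)+2b_0W(b_0)/b-j^2/b^2 .$$
The right side is the squared radial speed on a Kepler hyperbola with pericenter distance $b_0$ and angular momentum $j$. So $\vartheta=\int j\,db/(b^2\dot b)$ is at most the true anomaly on this hyperbola, and $\vartheta(T)<\pi$.

Finally, \eqref{eq/green} gives $d\cdot e\ge\int_0^TG(T,s)k(s)\cos(T-s)\,ds>0$ at $t=T$. Thus \eqref{eq/boot} holds at $T$, and the claim follows.

{\bf Step 2}. Continue $d_0$ beyond $\pi/2$ by the equation $\ddot d_0+\Omega_0(b)d_0=0$. The bound on $\vartheta$ used only \eqref{eq/init} and $0\le\Omega\le\Omega_0(b)$, so it holds for all $t\ge0$. Thus $\beta$ is non-negative and concave on $[0,\infty)$, which forces $\dot\beta\ge0$.

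For $t\le\pi/2$ we have $y=d\cdot\dot e$ and $e(s)\cdot\dot e(t)=\sin(s-t)\le0$. So \eqref{eq/green} gives $y\le d_0\cdot\dot e\le\beta$. Since $0\le\mu_2(r_2^{-3}-r_1^{-3})\le\Omega$, Eq.~\eqref{eq/torque} gives $\dot L\ge-\mu_1\Omega\beta=\mu_1\ddot\beta$. With \eqref{eq/init} we obtain $L\ge\mu_1^2+\mu_1\dot\beta\ge\mu_1^2$.

{\bf Step 3}. With $\sigma=\sqrt{1+b^2}$, Eq.~\eqref{eq/I} gives
$$\ddot I+I\ge\mu_1^2+\mu_2\Bigl(\frac1b+\frac{b^2}2\Bigr)+\mu_1\Bigl(\frac1\sigma+\frac1{\sigma^3}+\frac{\sigma^2}2-\frac12\Bigr)\ge\mu_1^2+\frac32 .$$
Here each bracket is at least $3/2$, by the inequality of arithmetic and geometric means. Since $I(0),\dot I(0)\ge0$, variation of constants yields
$$r_2^2\ge b^2\ge(3+2\mu_1^2)(1-\cos t),\qquad0\le t\le\pi/2 .$$
Finally $r^2=r_2^2+2\mu_1\,d\cdot e+\mu_1^2$, so $r(\pi/2)^2\ge3+3\mu_1^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem/escape}]
Let $r\ge r_*$. Then $r^2\ge15/4$, $\mu_1^2/r^2\le1/6$ and $r_i\ge r_*-\mu_1\ge\sqrt2$. Also $|r_i-r|\le|o_i|$ and $\sum\mu_i|o_i|^2=\mu_1\mu_2\le1/4$. Hence
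$$\frac{d^2}{dt^2}\frac{r^2}{2}\ge2E+\sum_i\mu_i\frac{2r_i-r}{r_i^2}=2E+\frac1r\sum_i\mu_i\Bigl(1-\frac{(r_i-r)^2}{r_i^2}\Bigr)\ge2E+\frac7{8r}.$$
As long as $E\ge0$, it follows that $r$ increases and $(r\dot r)^2\ge\frac74(r-r_*)$. Over this time interval
$$\int\frac{dt}{r^3}\le\frac2{\sqrt7}\int_{r_*}^\infty\frac{dr}{r^2\sqrt{r-r_*}}=\frac{\pi}{\sqrt7\,r_*^{3/2}} .$$

Next write $r_2^{-3}-r_1^{-3}=\int_{-\mu_2}^{\mu_1}3(x-a)|q-ae|^{-5}\,da$ and use $2|y(x-a)|\le|q-ae|^2$. Then \eqref{eq/torque} gives
$$|\dot E|\le\frac32\mu_1\mu_2\int_{-\mu_1}^{\mu_1}\frac{da}{(r^2-2ax+a^2)^{3/2}}\le\frac{3\mu_1^2\mu_2\,r}{(r^2-\mu_1^2)^2}\le\frac{54}{25}\,\frac{\mu_1^2}{r^3}.$$
The middle inequality holds because the integral is even and convex in $x$, and so is largest at $x=r$. The total change of $E$ is therefore at most
$$\frac{54\pi}{25\sqrt7\,(15/4)^{3/4}}\,\mu_1^2<0.96\,\mu_1^2 .$$
So $E>0.04\,\mu_1^2$ for all later times. Then $r$ grows at least linearly and the force is integrable. The velocity has a limit, which is non-zero.
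\end{proof}

\section{Proof of Theorem~\ref{thm/trapped}}\label{app/trapped}

\subsection{The limit systems}

Rescale $p$ by $\sqrt h$ and $H$ by $h$. We obtain a Hamiltonian of the form \eqref{eq/H} at energy $1$, with $\omega=h^{-1/2}$, the same centers $o_i$, and strengths $\varepsilon_i=\mu_i/h$. It depends smoothly on
$$\kappa=(\mu_2,h^{-1/2})\in[0,1/2]\times[0,h_1^{-1/2}] .$$
The set $\{\varepsilon_2=0\}$ is compact, so it suffices to prove the theorem near each of its points $\kappa_0$. We shall see that the distance from $\Gamma$ to $o_2$ tends to zero with $\varepsilon_2$, so $\rho$ can then be chosen uniformly.

Call a center \textit{light} if its strength vanishes at $\kappa_0$. The flow of the \textit{limit system} $\kappa=\kappa_0$ passes smoothly through the light centers. Away from them the regularized flow depends smoothly on $\kappa$. Below, $o(1)$ refers to $\kappa\to\kappa_0$.

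\begin{lemma}\label{lem/limit}
In the limit system, exactly one orbit leaving a given light center $o$ reaches a light center again. All the others escape hyperbolically. The resulting arcs form a single cycle. Each arc is non-degenerate: along it, the orbits leaving its starting point and the orbits arriving at its end point intersect transversally in the energy level. If an arc arrives at $o$ from the direction $n_o^-$ and the next leaves in the direction $n_o^+$, then $n_o^+\ne-n_o^-$.
\end{lemma}

\begin{proof}
{\bf Case 1}, $h=\infty$. Both centers are light and the motion is free. The arcs are the two orientations of $[o_1,o_2]$, and $n_o^+=n_o^-$. All the claims are immediate.

{\bf Case 2}, $\mu_2=0$ and $\sqrt2<h<\infty$. Only $o_2=(1,0,0)$ is light. In the unscaled variables we have the Kepler problem in a rotating frame. At $o_2$ we have $|p-(0,1,0)|^2=2h+3$, so
$$E=h+p_y\ge h+1-\sqrt{2h+3}>0 .$$
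All orbits leaving $o_2$ are therefore hyperbolas, possibly rectilinear.

Such an orbit returns to the unit sphere only if it starts inward, and then exactly once. Let $2t_0$ be the time of return, $2f$ the angle swept in the inertial frame, and $r_p$ the pericenter distance. Since $(r\dot r)^2\ge2(r-r_p)$,
$$t_0\le\tfrac{\sqrt2}3\sqrt{1-r_p}\,(1+2r_p)\le\tfrac23 .$$
Meanwhile $o_2$ turns through $2t_0\in(0,\pi)$. So an orbit that returns to $o_2$ lies in the plane $z=0$ and is not rectilinear. Put $\ell=|L|$ and let $e$ be the eccentricity. If $L>0$, a return requires $f=t_0$. But then $\ell^2=1+e\cos f>1$, so $f=\int\ell r^{-2}dt>t_0$, a contradiction.

If $L<0$, a return means that $\alpha:=\pi-f$ equals $t_0$. Let $v$ be the radial speed at $r=1$. Then
\begin{gather*}
E=h-\ell,\qquad v^2=2E+2-\ell^2=2h+3-(1+\ell)^2,\\
e\cos\alpha=1-\ell^2,\qquad e\sin\alpha=\ell v .
\end{gather*}
At a zero of $\alpha-t_0$ we have $\alpha\le2/3$. This gives $\ell<1$, $e^2<1.62$ and $\ell v/(1-\ell^2)<0.79$. Since $\ell<1$ implies $v>1.35$, we get $\ell<1/2$, and then $v>1.89$.

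Regard $\alpha$ and $t_0$ as functions of independent variables $E$ and $\ell$. Then
$$\partial_E\alpha=\frac{\ell(1-\ell^2)}{ve^2},\qquad\partial_\ell\alpha=\frac{v^2(1+\ell^2)-\ell^2(1-\ell^2)}{ve^2}.$$
The radial action $\int_{r_p}^1\dot r\,dr$ has the partial derivatives $t_0$ and $\alpha-\pi$, so $\partial_\ell t_0=\partial_E\alpha$. The Kepler scaling $(E,\ell,r,t)\mapsto(E/c^2,c\ell,c^2r,c^3t)$ gives
$$2E\,\partial_Et_0=2/v+\ell\,\partial_\ell t_0-3t_0\ge2/v-2 .$$
Along the line $E=h-\ell$, at a zero of $\alpha-t_0$, we obtain
$$\frac{d(\alpha-t_0)}{d\ell}=\partial_\ell\alpha-2\partial_E\alpha+\partial_Et_0\ge\frac{v-3/(4v)}{1.62}-\frac{2-2/v}{v^2-2}>0.9-0.7 .$$
The function $\alpha-t_0$ is negative as $\ell\to0$ and positive at $\ell=1$. So it has exactly one zero, and this zero is simple.

Non-degeneracy means that the point of return to the unit sphere is a local diffeomorphism of the initial direction. Within the plane $z=0$ this holds because the point has the polar angle $2(\alpha-t_0)$ in the rotating frame. In the vertical direction it holds because $\partial z/\partial\dot z(0)=\sin(2f)/\ell\ne0$. Finally, the arc leaves $o_2$ with $\dot x=-v$ and arrives with $\dot x=v$, so $n_o^+\ne-n_o^-$.
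\end{proof}

\subsection{Passing a light center}

Fix a small sphere around a light center $o$. Let $e^+(n)$ be the state on this sphere of the limit orbit that leaves $o$ in the direction $n$. Let $e^-(n)$ be that of the limit orbit that arrives from the direction $n$. A \textit{passage} is an orbit segment inside the sphere, for $\kappa$ near $\kappa_0$, that comes close to $o$.

\begin{lemma}\label{lem/passage}
Each passage can be given labels $n^-,n^+\in S^2$ with the following properties.
\begin{enumerate}
\item If $\kappa\to\kappa_0$ and the distance of the passage from $o$ tends to zero, its entry and exit states are $e^-(n^-)+o(1)$ and $e^+(n^+)+o(1)$.
\item Fix a compact set of pairs with $n^+\ne-n^-$. For $\kappa$ near $\kappa_0$, each of these pairs labels exactly one passage. Its distance from $o$ is $o(1)$, and the errors in \textup{(1)} are $o(1)$ in $C^1$ with respect to $(n^-,n^+)$.
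\end{enumerate}
\end{lemma}

\begin{proof}
Let $o=o_i$ and let $o_j$ be the other center. Near the fixed point over $o$ use the coordinates $u=(X,\bar Y)\in\mathbb C^2$, in which the circle acts by scalar multiplication. Multiply the metric of $\mathcal M$ by $r_j$ and use the time $dt=r_i\,d\tau$. The orbits are then the horizontal solutions of a smooth Lagrangian system on the level
$$\tfrac12|u'|^2-r_i\bigl(1+U-\varepsilon_i/r_i\bigr)=\varepsilon_i .$$
The system is invariant under $u\mapsto-u$, and $r_i=|u|^2/4+O(|u|^4)$. The magnetic field vanishes at $u=0$ because $d\pi$ does. So $u''=\lambda^2u$ up to cubic terms, where $\lambda>0$ depends smoothly on $\kappa$.

Put $\zeta^\pm=(u\pm u'/\lambda)/2$ and rescale time by $\lambda$. The equations of motion, and the energy relation together with horizontality, become
\begin{equation}\label{eq/saddle}
(\zeta^\pm)'=\pm\zeta^\pm+O(|\zeta|^3),\qquad\langle\zeta^+,\zeta^-\rangle=-\frac{\varepsilon_i}{2\lambda^2}+O(|\zeta|^4),
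\end{equation}
where $\langle\cdot,\cdot\rangle$ is the Hermitian product.

At a point where $u$ and $\varepsilon_i$ are small, so is $\zeta$. The function $|\zeta^+|^2-|\zeta^-|^2$ is strictly increasing. The larger of $|\zeta^\pm|$ decreases exponentially in the time direction in which they approach each other, and the orbit cannot tend to $0$ since $\varepsilon_i>0$. So the passage has a unique point $\zeta=\delta(\nu^+,\nu^-)$ with $|\nu^\pm|=1$, and $\delta\to0$ in the situation of (1). We define $n^\pm$ as the image of $\nu^\pm$ under the Hopf map \eqref{eq/hopf}, or its analogue at $o_1$.

The modulus $|\langle\nu^+,\nu^-\rangle|$ depends only on the labels and vanishes only if $n^+=-n^-$. Given the labels, the argument of $\langle\nu^+,\nu^-\rangle$ determines $(\nu^+,\nu^-)$ up to the circle action. In the situation of (2), Eq.~\eqref{eq/saddle} therefore forces $\delta=\beta\sqrt{\varepsilon_i}$ with $\beta$ bounded above and away from zero. It then reads
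$$\langle\nu^+,\nu^-\rangle=-1/(2\lambda^2\beta^2)+O(\varepsilon_i).$$
By the implicit function theorem, this determines $\beta$ and the argument uniquely, as functions of the labels that converge in $C^1$.

In both situations the point is $\sigma_1z_1$, where $\sigma_1\to0$, $z_1$ is bounded and $z_1^+$ is bounded away from zero. We take $\sigma_1=\delta$ in (1) and $\sigma_1=\sqrt{\varepsilon_i}$ in (2). Put $\sigma=\sigma_1e^\tau$ and $\zeta=\sigma z$. Then \eqref{eq/saddle} gives
\begin{align*}
z^+(\sigma)&=z_1^++\int_{\sigma_1}^\sigma s\,F^+(s,z(s))\,ds,\\
z^-(\sigma)&=\frac{\sigma_1^2}{\sigma^2}\,z_1^-+\frac1{\sigma^2}\int_{\sigma_1}^\sigma s^3F^-(s,z(s))\,ds,
\end{align*}
with $F^\pm$ smooth in all variables and in $\kappa$. For $\sigma\le\sigma_0$, with $\sigma_0$ small and fixed, the right side is a uniform contraction. So $z$ and $\partial z/\partial z_1$ are uniformly bounded.

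By Gronwall's inequality, their values at $\sigma_0$ converge to those for $\sigma_1=0$ and $\kappa=\kappa_0$, uniformly in $z_1$. The limit solution is the orbit on the unstable manifold of $\zeta=0$ that is tangent to $z_1^+$. It projects to the limit orbit leaving $o$ in the direction $n^+$. Following the flow for a bounded time to the sphere gives the claims about the exit state. The entry state is treated in the same way, with time reversed.
\end{proof}

\subsection{The periodic orbit}

For a light center $o$, let $o'$ be the next one in the cycle.

{\bf Step 1}, boxes. Choose a section $\Pi_o$ in the energy level, transversal to the arc that ends at $o$ and depending smoothly on $\kappa$. By non-degeneracy it has coordinates $(a,b)\in\mathbb R^2\times\mathbb R^2$ with the following property in the limit system. The orbits that come from the preceding center form $\{b=0\}$, and the orbits that hit $o$ form $\{a=0\}$. We use $a$ as a coordinate for the direction in which the former leave, and $b$ for the direction from which the latter arrive.

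Let $Q_o=\{|a|,|b|\le c\}$. A limit orbit through $Q_o$ with $a\ne0$ misses $o$. It then stays close to the orbit that leaves $o$ in the direction $-n_o^-\ne n_o^+$. So, for small $c$, it escapes hyperbolically without meeting a light center.

Apply Lemma~\ref{lem/passage}(2) to the labels $(n^-,n^+)$ with coordinates of norm at most $2c$. The corresponding passage joins $(a,b)=(0,n^-)+o(1)\in\Pi_o$ to $(a',b')=(n^+,0)+o(1)\in\Pi_{o'}$, with errors small in $C^1$. Solving for the labels, we write these passages in Shilnikov's cross form \cite{Sh}:
\begin{equation}\label{eq/cross}
a=f_o(b,a'),\qquad b'=g_o(b,a'),\qquad|b|,|a'|\le c ,
\end{equation}
where $f_o$ and $g_o$ are $o(1)$ in $C^1$.

{\bf Step 2}, orbits that do not escape. Consider a sequence of orbits outside $s^+$, with $\kappa\to\kappa_0$, that pass a light center $o$ at a distance tending to zero. By Lemma~\ref{lem/passage}(1), along a subsequence their exit states tend to some $e^+(n)$. If $n\ne n_o^+$, the limit orbit escapes without meeting a light center. The escape criterion \eqref{eq/crit}, suitably rescaled, is open in the state and in $\kappa$, so the orbits would eventually lie in $s^+$. Hence $n=n_o^+$, and the orbits next cross $\Pi_{o'}$ at points tending to $(0,0)$.

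Now consider a sequence of orbits outside $s^+$ that cross $Q_o$. By Step 1 and the same openness, $a\to0$. So they pass $o$ at a distance tending to zero, and the preceding paragraph applies. Their labels are eventually in the range used in \eqref{eq/cross}.

We conclude that for small $\rho$ and $\kappa$ near $\kappa_0$ the following holds. An orbit outside $s^+$ that meets $\{r_2<\rho\}$ goes on to cross a box. An orbit outside $s^+$ that crosses $Q_o$ goes on to $Q_{o'}$ by a passage \eqref{eq/cross}.

{\bf Step 3}, contraction. Successive crossings of the boxes satisfy
$$a_k=f(b_k,a_{k+1}),\qquad b_{k+1}=g(b_k,a_{k+1}),$$
where $f$ and $g$ run through the cycle. The right sides define a contraction, in the supremum norm, on the sequences in the boxes. So there is exactly one bi-infinite solution. By uniqueness it is periodic, and we call the corresponding orbit $\Gamma$. By Lemma~\ref{lem/passage}(2), its distance from $o_2$ is $o(1)$.

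For each $b_0$ there is likewise exactly one solution with $k\ge0$. The contraction also holds in a norm with exponential weights, so this solution converges exponentially to $\Gamma$. The same argument for the linearized equations, forward and backward, gives two-dimensional stable and unstable spaces. Thus $\Gamma$ is hyperbolic. By Step 2, every orbit that meets $\{r_2<\rho\}$ lies in $s^+\cup W^s(\Gamma)$.

The reversed orbit of $\Gamma$ is periodic and meets the same ball, so it equals $\Gamma$. By reversibility, every orbit that meets the ball lies in $s^-\cup W^u(\Gamma)$. Suppose that such an orbit is in neither $s^-$ nor $s^+$. Then it lies in $W^u(\Gamma)$, and so crosses the boxes at arbitrarily early times. By Step 2 it keeps crossing them forever. It gives a bi-infinite solution, and hence equals $\Gamma$. \qed

\end{document}
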